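\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\init}{\operatorname{in}_<}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title{Irreducible Herzog projective curves are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by linear algebra that, over any field, an irreducible projective curve with a squarefree initial ideal is rational. This gives a short proof of the theorem of Huang, Tarasova, Varbaro and Witt that the smooth ones have genus $0$.
\end{abstract}

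\maketitle

\section{Introduction}

Let $K$ be any field and let $I$ be a homogeneous ideal of the standard graded polynomial ring $S=K[X_0,\dots,X_n]$. In the terminology of \cite{HTVW}, $I$ is a \emph{Herzog ideal} when $\init(I)$ is squarefree for some monomial order $<$, and a projective variety is \emph{Herzog} when it is isomorphic to $\Proj S/I$ for such an ideal.

Conca and Varbaro \cite{CoVa} showed that a squarefree initial ideal retains much of the homological information of $I$. One of their questions led Constantinescu, De Negri and Varbaro \cite{CDV} to a conjecture that amounts to the vanishing of $H^i(X,\O_X)$, for $i>0$, on every smooth connected Herzog variety $X$. They proved it in several cases, among them degree reverse lexicographic orders. Huang, Tarasova, Varbaro and Witt then settled the case of curves.

\begin{theorem}[{\cite[Theorem 1.1]{HTVW}}]\label{t:genus}
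If $C$ is a Herzog projective curve that is connected and smooth over $K$, then the genus of $C$ is $0$.
\end{theorem}

The purpose of this note is to give a simple proof of Theorem \ref{t:genus}. We deduce it from the following stronger statement, in which singularities are allowed.

\begin{theorem}\label{t:rational}
Every irreducible Herzog projective curve $C=\Proj S/I$ is rational over $K$. More precisely, if $I$ contains no nonzero linear form and $\init(I)$ is squarefree for an order with $X_0>\cdots>X_n$, then the function field of $C$ is $K(X_{n-1}/X_n)$.
\end{theorem}

The proof in \cite{HTVW} starts from the largest variable. Beginning with \cite[Theorem 4.9]{CDV}, it removes the leaves of the graph of $\init(I)$ one at a time, and follows a singular point through the corresponding projections by means of S-polynomials, changes of coordinates and the Jacobian criterion. In characteristic $0$ there is a second proof: Ramkumar \cite[Theorem 1.6]{Ra} established the conjecture in all dimensions, using mixed Hodge structures and Du Bois singularities.

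We work instead in the affine chart of the smallest variable. There, the product of two different coordinates is a combination of monomials of lower weight. This produces a finite-dimensional space $V$ that contains all the coordinates and satisfies $tV\subseteq V+K[t]$, where $t=X_{n-1}/X_n$. Each coordinate is therefore a rational function of $t$. No result of \cite{CoVa,CDV,HTVW,Ra} is used. The replacement of a monomial order by weights is a standard device, going back to Bayer, and the removal of linear forms below is also carried out in \cite[Lemma 2.3]{HTVW}.

\section{Notations and preliminary results}\label{s:prelim}

Let $C=\Proj S/I$ be an irreducible curve, and let $<$ be a monomial order such that $\init(I)$ is squarefree, that is, radical. We number the variables so that $X_0>\cdots>X_n$. As $\init(I)$ is radical, so is $I$. Hence $I$ is prime, and $S/I$ is a domain of transcendence degree $2$ over $K$.

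We may assume that $\init(I)$ contains no variable, or equivalently that $I$ contains no nonzero linear form. Indeed, let $S'\subseteq S$ be generated by the variables outside $\init(I)$, and put $I'=I\cap S'$. The monomials outside $\init(I)$ form a basis of $S/I$ and lie in $S'$, so $S'/I'\cong S/I$. Every monomial $u\in\init(I)\cap S'$ is the initial monomial of an element of $I'$, namely $u$ minus its normal form. Thus $\init(I')=\init(I)\cap S'$ is squarefree and contains no variable, and we replace $(S,I)$ by $(S',I')$.

Now $n\geq1$ and $X_n\notin I$. The function field $K(C)$ is generated over $K$ by the elements
\[x_i=X_i/X_n\qquad(0\leq i\leq n-1),\]
and we write $t=x_{n-1}$. Squarefreeness is used once more, in the next lemma.

\begin{lemma}\label{l:cubics}
With this notation:
\begin{enumerate}
\item $t$ is transcendental over $K$.
\item For all $0\leq i<j<n$, there is a cubic form in $I$ with initial monomial $X_iX_jX_n$.
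\end{enumerate}
\end{lemma}

\begin{proof}
(1) Homogenizing a monic equation of degree $d\geq1$ for $t$ would give a form in $I\cap K[X_{n-1},X_n]$ with initial monomial $X_{n-1}^d$. Then $X_{n-1}$ would lie in the radical ideal $\init(I)$, which we have excluded.

(2) Since $S/I$ has transcendence degree $2$, there is a nonzero $f\in I\cap K[X_i,X_j,X_n]$. Its initial monomial divides a power of $X_iX_jX_n$, so $X_iX_jX_n\in\init(I)$. As $I$ is homogeneous, this is the initial monomial of a form in $I$.
\end{proof}

Given integers $w_0,\dots,w_n$, the \emph{weight} of the monomial $u=X_0^{a_0}\cdots X_n^{a_n}$ is $w(u)=\sum a_iw_i$.

\begin{lemma}\label{l:weights}
There are integers $w_0>\cdots>w_{n-1}>w_n=0$ such that $w(u)>w(v)$ for all monomials $u>v$ of degree $3$.
\end{lemma}

\begin{proof}
For any finite list of pairs of monomials $u>v$, there are integer weights with $w(u)>w(v)$ for every pair on the list \cite[Lemma 3.1.1]{HeHi}. Apply this to the pairs of degree $3$. The inequalities survive when we subtract $w_n$ from all the weights, and $w_i>w_{i+1}$ because $X_iX_n^2>X_{i+1}X_n^2$.
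\end{proof}

\section{Proof of the main result}

Keep the notation of Section \ref{s:prelim}, and fix weights as in Lemma \ref{l:weights}. For an integer $d\geq0$, let $V_d\subseteq K(C)$ be the $K$-span of the monomials $x_0^{a_0}\cdots x_{n-1}^{a_{n-1}}$ whose weight $\sum a_iw_i$ is \emph{strictly less} than $d$. This space is finite-dimensional, since $w_0,\dots,w_{n-1}$ are positive. Call such a monomial \emph{mixed} if at least two of its exponents are nonzero.

\begin{lemma}\label{l:span}
For every $d\geq 0$:
\begin{enumerate}
\item Each mixed monomial of weight at most $d$ lies in $V_d$.
\item $V_d$ is spanned by the powers $x_i^k$ with $k\geq0$ and $kw_i<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i<j<n$. In the cubic of Lemma \ref{l:cubics}(2), every monomial other than $X_iX_jX_n$ has weight less than $w_i+w_j$. Dividing the cubic by $X_n^3$, and recalling that $w_n=0$, we obtain $x_ix_j\in V_{w_i+w_j}$. Now multiply by a monomial of weight at most $d-w_i-w_j$.

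(2) A mixed monomial of weight $e<d$ lies in $V_e$ by (1), so the claim follows by induction on $d$, starting from $V_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rational}]
Let $N=w_0w_1\cdots w_{n-1}$ and $V=V_{N+w_{n-1}}$. Then $V$ contains every $x_i$. We claim that
\begin{equation}\label{e:stable}
tV\subseteq V+K[t].
\end{equation}
By Lemma \ref{l:span}(2), it suffices to consider $tx_i^k$ with $kw_i<N+w_{n-1}$. If $k=0$ or $i=n-1$, this product is in $K[t]$. Otherwise it is a mixed monomial. Since $kw_i<N+w_{n-1}\leq N+w_i$ and $w_i$ divides $N$, we have $kw_i\leq N$. So $tx_i^k$ has weight at most $N+w_{n-1}$, and it lies in $V$ by Lemma \ref{l:span}(1). This proves \eqref{e:stable}.

By \eqref{e:stable}, multiplication by $t$ is an endomorphism of the finite-dimensional $K$-vector space $(V+K[t])/K[t]$. Let $p$ be its characteristic polynomial. The Cayley--Hamilton theorem gives $p(t)V\subseteq K[t]$, and $p(t)\neq0$ by Lemma \ref{l:cubics}(1). Hence every $x_i$ belongs to $K(t)$, that is, $K(C)=K(t)$.
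\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genus}]
A connected smooth curve is irreducible, so $K(C)=K(t)$ by Theorem \ref{t:rational}. Over any field, a regular integral projective curve is determined by its function field \cite[Tag 0BY1]{Stacks}. Therefore $C\cong\PP^1_K$, which has genus $0$.
\end{proof}

The combinatorial form of the theorem, \cite[Theorem 3.4]{HTVW}, follows by counting. Recall that a graph $\Delta$ is \emph{Gr\"obner smoothable} over $K$ if its Stanley--Reisner ideal is an initial ideal of a homogeneous ideal $I$ for which $C=\Proj S/I$ is a connected curve, smooth over $K$.

\begin{corollary}\label{c:tree}
Over any field, every Gr\"obner smoothable graph is a tree.
\end{corollary}

\begin{proof}
Let $\Delta$ have $v$ vertices and $e$ edges. In each degree $d\geq1$ there are $v+e(d-1)$ monomials outside $\init(I)$, so this is the Hilbert polynomial of $C\cong\PP^1_K$. Evaluating it at $d=0$ gives $v-e=\chi(\O_C)=1$.

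It remains to see that $\Delta$ is connected. Extending scalars to $\overline K$ does not change $\Delta$, and $I$ remains prime, because it remains radical and $\PP^1_{\overline K}$ is irreducible. By a theorem of Kalkbrener and Sturmfels \cite{KaSt}, the simplicial complex of the radical of an initial ideal of a prime ideal is pure and connected in codimension one. So $\Delta$ is a connected graph with $v-e=1$, and thus a tree.
\end{proof}

\begin{example}
The irreducible cubic $X_0X_1X_2+X_1^3+X_2^3$ has initial monomial $X_0X_1X_2$ for the lexicographic order. As Theorem \ref{t:rational} predicts, $t=X_1/X_2$ generates its function field: $x_0=-(t^3+1)/t$. The curve has a node and arithmetic genus $1$, and its graph is a $3$-cycle. So smoothness is needed in Theorem \ref{t:genus} and Corollary \ref{c:tree}, although it plays no role in Theorem \ref{t:rational}.
\end{example}

\begin{remark}
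Theorem \ref{t:rational} does not extend to all dimensions. The complex Fermat cubic threefold is Herzog after a change of coordinates \cite[Section 3]{DMV}, and it is not rational \cite{ClGr}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ClGr}
C.~H. Clemens and P.~A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem{CoVa}
A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem{CDV}
A.~Constantinescu, E.~De~Negri and M.~Varbaro, \emph{Singularities and radical initial ideals}, Bull. Lond. Math. Soc. \textbf{52} (2020), 674--686.

\bibitem{DMV}
A.~De~Stefani, L.~Ma and M.~Varbaro, \emph{Herzog ideals and $F$-singularities}, arXiv:2601.06476 (2026).

\bibitem{HeHi}
J.~Herzog and T.~Hibi, \emph{Monomial ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

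\bibitem{HTVW}
H.~Huang, Y.~Tarasova, M.~Varbaro and E.~E. Witt, \emph{Smooth Herzog projective curves}, arXiv:2512.00584 (2025).

\bibitem{KaSt}
M.~Kalkbrener and B.~Sturmfels, \emph{Initial complexes of prime ideals}, Adv. Math. \textbf{116} (1995), 365--376.

\bibitem{Ra}
R.~Ramkumar, \emph{Hodge theory and Gr\"obner degenerations}, arXiv:2610.34641 (2026).

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
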